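\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\CF{{\mathcal F}}
\newcommand{\wh}{\widehat}
\newcommand{\supp}{\operatorname{supp}}

\title{$L^p$-Closure of translates and\\ the size of the Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Among the oldest problems of harmonic analysis is that of deciding, from its Fourier transform, whether a function $f$ is \emph{cyclic} in $L^p(\R^n)$, that is, whether its translates span a dense subspace. Write $Z(\wh f)$ for the zero set of $\wh f$. Wiener \cite{Wiener} settled two cases: \emph{$f$ is cyclic in $L^1$ if and only if $Z(\wh f)$ is empty, and cyclic in $L^2$ if and only if $Z(\wh f)$ has measure zero.} He conjectured that the zero set also decides cyclicity for $1<p<2$. As usual we assume that $f\in L^1\cap L^p$, so that $\wh f$ is continuous, and we put $p'=p/(p-1)$.

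Since a thin set cannot carry the spectrum of an $L^{p'}$ function, there are sufficient conditions in terms of fractal dimension.

\medskip\noindent\textbf{Theorem 1 (Beurling; Senthil Raani).} \emph{Let $0<\alpha<n$. Then $f$ is cyclic in $L^p(\R^n)$ if $Z(\wh f)$ has Hausdorff dimension at most $\alpha$ and $p>\frac{2n}{2n-\alpha}$, or if it has finite $\alpha$-packing measure and $p\ge\frac{2n}{2n-\alpha}$.}\medskip

The first assertion is in \cite{Beurling} for $n=1$; see \cite{Dobronravov} for $\R^n$ and for the endpoint. The second is in \cite{Raani,Thesis} and extends the result of \cite{AN} on manifolds. Under a moment condition on $f$, Wiener's conjecture is true \cite{Pollard,Herz}.

\medskip\noindent\textbf{Theorem 2 (Pollard; Herz).} \emph{Suppose that $\int|f(x)||x|^\epsilon dx<\infty$ for some $\epsilon>0$. Then $f$ is cyclic in $L^p$ if and only if $Z(\wh f)$ supports no non-zero distribution with Fourier transform in $L^{p'}$.}\medskip

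With no such condition, the conjecture was disproved in \cite{LO}.

\medskip\noindent\textbf{Theorem 3 (Lev and Olevskii).} \emph{For each $1<p<2$ there are two functions in $L^1\cap C_0(\R)$ whose Fourier transforms have the same zeros, and only one of which is cyclic in $L^p(\R)$.}\medskip

These results leave two questions. The first is where, between Theorems 2 and 3, the conjecture breaks down. The construction in \cite{LO} gives no rate of decay for the cyclic function. We give a complete answer. For a non-decreasing $w:[0,\infty)\to[1,\infty)$, let $L^1_w$ consist of the $f$ with $\int|f(x)|w(|x|)dx<\infty$.

\medskip\noindent\textbf{Theorem A.} \emph{Let $n\ge1$ and $1<p<2$. Within the class $L^1_w\cap L^p(\R^n)$, cyclicity in $L^p$ is determined by $Z(\wh f)$ if and only if}
\[
\limsup_{R\to\infty}\frac{\log w(R)}{\log R}>0 .
\]

We call $w$ \emph{subpolynomial} if this upper limit is zero. The new part of Theorem A is that the conjecture fails for every subpolynomial weight.

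The second question is what could replace the zero set. The natural candidate is a condition saying that $|\wh f|$ is not too small near its zeros, like the logarithmic integral in the theory of $H^2$. Under any such criterion, enlarging $|\wh f|$ would preserve cyclicity. This is so for $p=1$, for $p\ge2$, and within the class of Theorem 2. We show that it is false for $1<p<2$.

Recall that the Fourier dimension of a compact set $K\subset\R^n$ is the supremum of the $\gamma\le n$ for which $K$ carries a probability measure with $\wh\mu(\xi)=O(|\xi|^{-\gamma/2})$.

\medskip\noindent\textbf{Theorem B.} \emph{Let $w$ be subpolynomial and let $K\subset\R^n$ be a compact set of Fourier dimension $\alpha>0$. There are $f_0,f_1,f_2\in L^1\cap L^\infty(\R^n)$ with
\[
0\le\wh f_0\le\wh f_1\le\wh f_2,\qquad Z(\wh f_0)=Z(\wh f_1)\subset K,
\]
such that
\begin{enumerate}
\item $f_0$ is a Schwartz function and $f_1\in L^1_w$;
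\item $f_1$ is cyclic in $L^p$ for every $1<p<\infty$;
\item neither $f_0$ nor $f_2$ is cyclic in $L^p$ for any $1<p<\frac{2n}{2n-\alpha}$.
\end{enumerate}}

When $K$ is a ball, (3) holds for all $1<p<2$. When $K$ is a Salem set, the bound in (3) cannot be raised, by Theorem 1. Thus Wiener's conjecture fails as soon as the dimension of the zero set allows it to. For instance, if $n\geq2$, it fails for zero sets inside the unit sphere exactly when $1<p<\frac{2n}{n+1}$.

The proof of Theorem B has two ingredients. The first is a H\"older function $X$ which equals $1$ on the support of a suitable distribution, although the $\ell^p$ norm of its Fourier coefficients is smaller than a prescribed negative power of their weighted $\ell^1$ norm. Adding $\epsilon(1-X)^2$ to a function keeps its zeros on that support, but in $\ell^p$ it has the effect of adding the constant $\epsilon$. To build $X$ we use a quantitative substitute for the main lemma of \cite{LO}, which goes back to Piatetski-Shapiro and Kaufman (see \cite{KS}). We combine it with the distributions on level sets introduced by Malliavin \cite{Malliavin}.

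The second ingredient gives $f_2$. A H\"older function acts nilpotently on the distributions carried by its zero set. We show that a Jordan chain of length $J+1$ can be cancelled by a uniformly small perturbation built from $J$ chains of length two, at a cost which is only polynomial in $J$.

For the action of the motion group on $\R^n$, Rawat and Sitaram \cite{RS} and Senthil Raani \cite{Thesis} gave sufficient conditions for the span to be dense. Here the situation is different, and a short variant of the proof of Theorem 2 shows that the zeros always decide.

\medskip\noindent\textbf{Theorem C.} \emph{Let $n\ge2$, $1<p<\infty$ and $f\in L^1\cap L^p(\R^n)$. Let $\Sigma_f$ be the union of the spheres of positive radius, centred at the origin, on which $\wh f$ vanishes identically. The functions $f(kx+y)$, $k\in SO(n)$, $y\in\R^n$, span a dense subspace of $L^p$ if and only if $\Sigma_f$ supports no non-zero distribution with Fourier transform in $L^{p'}$.}\medskip

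Section 1 contains notation and classical lemmas. The two ingredients are developed in Sections 2 and 3, where we also prove the periodic form of Theorem B. Theorems A, B and C are proved in Section 4. We close with two questions.

\section{Preliminaries}

In this section we fix notation and collect standard facts, for which we refer to \cite{Kahane,KS}. We write $e(t)=e^{2\pi it}$ and $\wh f(\xi)=\int f(x)e(-x\cdot\xi)dx$.

\subsection{Cyclic functions and distributions}

For $1\le q<\infty$, let $\CF^q$ be the space of compactly supported distributions $T$ on $\R^n$ whose inverse Fourier transform $\check T$ lies in $L^q$. Such a $\check T$ is bounded, so $\CF^q$ increases with $q$. For $f\in L^1$, the product $\wh fT$ is the Fourier transform of $f*\check T$. We use three facts.
\begin{enumerate}
\item[(P1)] If $1<p<\infty$, a function $f\in L^1\cap L^p$ is non-cyclic in $L^p$ if and only if $\wh fT=0$ for some non-zero $T\in\CF^{p'}$. This follows from the Hahn--Banach theorem and a smooth frequency cutoff.
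\item[(P2)] (Wiener's lemma.) If $\wh fT=0$, then $\supp T\subset Z(\wh f)$. The same holds on $\T^n=\R^n/\Z^n$, for absolutely convergent Fourier series and distributions with bounded coefficients.
\item[(P3)] (Plancherel--P\'olya.) A distribution supported in a ball of radius less than $1/2$ belongs to $\CF^q$ if and only if, regarded on $\T^n$, it has Fourier coefficients in $\ell^q$.
\end{enumerate}
The next lemma is the argument of Beurling and Pollard. It holds on $\T^n$ with the same proof.

\begin{lem}\label{BP}
Let $T\in\CF^q$, let $F_1,\dots,F_J$ be Fourier transforms of integrable functions, and let $\delta>n/J$. Suppose that, along some sequence $\rho\to0$, each $F_i$ is $O(\rho^\delta)$ on the $\rho$-neighbourhood of $\supp T$. Then $F_1\cdots F_J\,T=0$.
\end{lem}

\begin{proof}
Let $\phi_\rho$ be a standard mollifier supported in the ball of radius $\rho$. Since $\check T$ is bounded, $T*\phi_\rho=O(\rho^{-n})$. Hence $F_1\cdots F_J(T*\phi_\rho)=O(\rho^{J\delta-n})$ tends to zero along the sequence. By dominated convergence on the Fourier side, it also tends to $F_1\cdots F_JT$ as a distribution.
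\end{proof}

\subsection{Weighted spaces of Fourier coefficients}

For a distribution $S$ on $\T^n$, $1\le q<\infty$ and $0\le\beta\le1$, put
\[
\|S\|_{q,\beta}=\Big(\sum_{m\in\Z^n}|\wh S(m)|^q(1+|m|)^{\beta q}\Big)^{1/q},\qquad \|S\|_q=\|S\|_{q,0}.
\]
Thus $\|\cdot\|_q$ always refers to Fourier coefficients. Uniform norms are written $\|\cdot\|_{C^k}$. The corresponding spaces are $A^q_\beta$ and $A^q$. We put $A=A^1$ and $A^q_+=\bigcup_{\beta>0}A^q_\beta$. Functions in $A^1_\delta$ are $\delta$-H\"older. A function on $\T$ is regarded as a function of the first coordinate on $\T^n$.

We have $\|F\|_{1,1}\lesssim\|F\|_{C^{n+1}}$, and $\|F\|_{1,1}\lesssim\|F\|_{C^2}$ for functions of one variable. By the inequalities of Young and H\"older,
\begin{equation}\label{YH}
\|FS\|_{q,\beta}\le\|F\|_{1,\beta}\|S\|_{q,\beta},\qquad
\|S\|_{q,\theta\beta}\le\|S\|_q^{1-\theta}\|S\|_{q,\beta}^\theta\quad(0\le\theta\le1).
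\end{equation}
For $F\in A(\T)$ and a positive integer $M$,
\begin{equation}\label{indep}
\|S\cdot F(M\cdot)\|_q\le\|S\|_q\|F\|_q+(2/M)^\beta\|S\|_{q,\beta}\|F\|_1 .
\end{equation}
To see this, split $S$ at the frequency $M/2$. The translates of the spectrum of the low part by multiples of $(M,0,\dots,0)$ are disjoint. For the high part use (\ref{YH}).

\emph{From here to the end of Section 3, an exponent $2<q<\infty$ is fixed}, and $c=(q-2)/(3q)$. The function $e(a\cos2\pi t)$ is unimodular. By van der Corput's lemma \cite[Ch.~VIII]{Stein}, its Fourier coefficients are uniformly $O(|a|^{-1/3})$. Therefore
\begin{equation}\label{bessel}
\|e(a\cos2\pi t)\|_q\lesssim|a|^{-c},\qquad\|e(a\cos2\pi t)\|_1\lesssim|a|\qquad(|a|\ge1).
\end{equation}

For $S\in A^q$, let $[S]$ be the closure in $A^q$ of $\{FS:F\in A\}$. If $S'\in[S]$, then $[S']\subset[S]$ and $\supp S'\subset\supp S$. Moreover, every $v\in A$ with $vS=0$ satisfies $vS'=0$.

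\begin{lem}\label{growth}
Let $g\in A^1_\delta$ be real, $0<\delta\le1$. There is a constant $a$ such that $\|e(sg)\|_{1,\delta/2}\lesssim(1+|s|)^a$ for real $s$. If $g\ge0$, we may also require that $\|(g+\epsilon)^{-1}\|_1\lesssim\epsilon^{-a}$ for $0<\epsilon\le1$.
\end{lem}

\begin{proof}
Write $g=g'+g''$, where $g'$ contains the frequencies $|m|\le D=(1+|s|)^{2/\delta}$. Then $\|sg''\|_{1,\delta/2}\lesssim1$, so $\|e(sg'')\|_{1,\delta/2}\lesssim1$. Also $\|e(sg')\|_{C^{n+1}}\lesssim((1+|s|)D)^{n+1}$. This proves the first estimate.

For the second, extend $1/(t+\epsilon)$ from $[0,\max g]$ to a function $\Phi_\epsilon$, supported in a fixed interval, with $\|\Phi_\epsilon\|_{C^k}\lesssim_k\epsilon^{-k-1}$. Then $(g+\epsilon)^{-1}=\int\wh\Phi_\epsilon(s)e(sg)ds$. Apply the first estimate and enlarge $a$.
\end{proof}

\section{Distributions on level sets of H\"older functions}

In this section we show that a non-negative H\"older function can be made almost invertible in $A^p$ by a small H\"older perturbation, while its zero set continues to carry a distribution in $A^q$.

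\subsection{Moving a distribution onto a level set}

We need a form of Malliavin's estimate which is uniform in the distribution being multiplied.

\begin{lem}\label{W}
Let $0<\beta\le1$ and $\nu\ge1$. There are $\beta_1\in(0,\beta]$ and a real $W\in A^1_+(\T)$ such that
\[
\|S\,e(sW)\|_{q,\beta_1}\lesssim(1+|s|)^{-\nu}\|S\|_{q,\beta}\qquad(s\in\R,\ S\in A^q_\beta).
\]
\end{lem}

\begin{proof}
Fix an integer $L\ge4/\beta$, put $D=2(\nu+5)/\beta$, and fix an integer $k$ with $ck/2\ge\nu+4+2D$. Define
\[
\delta=\frac1{2DL^k},\qquad N_j=2^{L^j},\qquad W(t)=\sum_{j\ge1}N_j^{-\delta}\cos2\pi N_jt .
\]
Then $W\in A^1_{\delta/2}$. Let $\|S\|_{q,\beta}=1$. We first estimate $\|Se(sW)\|_q$ for large $s>0$. Negative $s$ is treated in the same way.

Put $F_j(t)=e(sN_j^{-\delta}\cos2\pi t)$ and $S_j=S\prod_{i\le j}F_i(N_i\cdot)$. The product has $C^2$ norm $O((sN_j)^2)$, so $\|S_j\|_{q,\beta}\lesssim(sN_j)^2$. Also $\|F_j\|_1\lesssim s$ and $N_{j-1}^2\le N_j^{\beta/2}$. Hence (\ref{indep}) gives
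\begin{equation}\label{rec}
\|S_j\|_q\le\|S_{j-1}\|_q\|F_j\|_q+O(s^3N_j^{-\beta/2}).
\end{equation}
Let $j_0$ be the largest index with $N_{j_0}\le s^D$. For $j_0<j\le j_0+k$, the error in (\ref{rec}) is $O(s^{-\nu-2})$. For these $j$ we also have $N_j^\delta\le s^{1/2}$, so $\|F_j\|_q\lesssim s^{-c/2}$ by (\ref{bessel}). Applying (\ref{rec}) $k$ times,
\[
\|S_{j_0+k}\|_q\lesssim s^{2+2D-ck/2}+s^{-\nu-2}\lesssim s^{-\nu-2}.
\]
For $j=j_0+k+1+i$ with $i\ge0$, we have $N_j^\delta>s^{L^i/2}$. The factor with $i=0$ has $A$-norm $O(s)$. The product of the remaining ones has $A$-norm at most $\exp(2\pi\sum_{i\ge1}s^{1-L^i/2})=O(1)$. Therefore $\|Se(sW)\|_q\lesssim|s|^{-\nu-1}$ for large $|s|$.

By Lemma \ref{growth}, $\|Se(sW)\|_{q,\beta_0}\lesssim(1+|s|)^a$ for all $s$, where $\beta_0=\min(\beta,\delta/4)$. The lemma follows from (\ref{YH}), with $\beta_1=\theta\beta_0$ and $\theta$ small.
\end{proof}

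Formally, $\sum_le(lRW)$ is a sum of Dirac masses on the set where $RW$ is an integer. In the next lemma we approximate it by a Taylor polynomial based at a neighbouring level set. The point is that one function $\Lambda$ serves for all $u$.

\begin{lem}\label{taylor}
Let $0<\beta\le1$ and $\eta>0$, and let $\nu\ge2$ be an integer. There is a real $\Lambda\in A^1_+(\T)$ with the following property. Suppose that $S\in A^q_\beta$ and that $u\in C^\infty(\T)$ is real, with
\begin{equation}\label{ucond}
\|u\|_{C^0}\le\tfrac12,\qquad\|u\|_{C^0}^{\nu-1}(1+\|u\|_{C^2})^2\le1 .
\end{equation}
Then there is $S'\in[S]\cap A^q_+$, supported in $\{\Lambda=u\}$, with $\|S'-S\|_q\le\eta\|S\|_{q,\beta}$.
\end{lem}

\begin{proof}
Take $W$ and $\beta_1$ from Lemma \ref{W}, with exponent $\nu+4$. Put $\Lambda=\sin2\pi RW$, where $R\ge1$ will be chosen below. Let $v=(\arcsin u)/2\pi$ and
\[
B(z)=e^{-iz}\sum_{j=0}^\nu\frac{(iz)^j}{j!},\qquad S'=\sum_{l\in\Z}B(2\pi lv)\,S\,e(lRW).
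\]
Since $B(0)=1$ and $B'(z)=-ie^{-iz}(iz)^\nu/\nu!$, for real $z$ we have
\[
|B(z)|\le1+|z|^{\nu+1},\qquad|B'(z)|+|B''(z)|\lesssim|z|^{\nu-1}+|z|^\nu .
\]
By the chain rule and (\ref{ucond}), $\|B(2\pi lv)\|_{C^2}\lesssim|l|^{\nu+2}$ for $l\ne0$, with a constant depending only on $\nu$. The term with $l=0$ is $S$. Hence
\[
\|S'-S\|_{q,\beta_1}\lesssim\sum_{l\ne0}|l|^{\nu+2}(R|l|)^{-\nu-4}\|S\|_{q,\beta}\lesssim R^{-1}\|S\|_{q,\beta}.
\]
A large $R$, independent of $u$ and $S$, gives the required bound.

It remains to locate the support. With $\Theta=RW-v$,
\[
S'=\sum_{j=0}^\nu\frac{(2\pi iv)^j}{j!}\,U_j,\qquad U_j=\sum_{l\in\Z}l^j\,S\,e(l\Theta).
\]
These series converge absolutely in $A^q$, because $\|e(-lv)\|_1\lesssim_u1+|l|$. The differences of order $j+1$ of the sequence $l^j$ vanish, so $(1-e(\Theta))^{j+1}U_j=0$. By (P2), $S'$ is supported where $\Theta\in\Z$. There $\Lambda=\sin2\pi v=u$.
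\end{proof}

\subsection{Almost invertible perturbations}

The following lemma plays the role of the main lemma of \cite{LO}. We need all its bounds to be exponential in a single parameter, and we use an algebraic identity in place of Riesz products.

\begin{lem}\label{hY}
There are an integer $b\ge2$ and a constant $C_0\ge1$, depending only on $q$, with the following property. For every $J\ge1$ there are $h\in C^\infty(\T)$ and a real trigonometric polynomial $Y$ of degree at most $b^J$ such that
\begin{enumerate}
\item $\|h-1\|_q\le2^{-J}$ and $\|h\|_{1,1}\le C_0^J$;
\item $Y\ge1$ on $\supp h$;
\item $\|Y\|_1\le C_0$, and $\|Y^m\|_2\le(C_0\sqrt{m/J})^m$ for all integers $m\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose real $y_0,\varphi_0\in C^\infty(\T)$ with means $1$ and $0$ respectively, such that $\varphi_0\ge-\frac12$ everywhere and $\varphi_0\ge4$ on $\supp y_0$. This is possible if $\supp y_0$ is a short interval. Put $y(t)=y_0(\lambda\cos2\pi t)$ and $z=1-y$.

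Expand $y_0$ and $\varphi_0$ in Fourier series and use (\ref{bessel}). As $\lambda\to\infty$, both $\|z\|_q$ and the mean of $\varphi_0(\lambda\cos2\pi t)$ tend to zero. Fix $\lambda$ so large that $\|z\|_q<1/64$, and that some real trigonometric polynomial $\varphi$ of mean zero is uniformly within $\frac12$ of $\varphi_0(\lambda\cos2\pi t)$. Then $\varphi\ge-1$ everywhere and $\varphi\ge3$ on $\supp y$.

For $F\in A(\T)$, let $N_b(F)$ be the $\ell^q(\Z/b\Z)$ norm of $r\mapsto\sum_{m\equiv r}|\wh F(m)|$. It tends to $\|F\|_q$ as $b\to\infty$. Splitting $F$ into residue classes and using (\ref{YH}) gives
\begin{equation}\label{res}
\|F\cdot G(b\,\cdot)\|_q\le N_b(F)\|G\|_q .
\end{equation}
Fix $b>\max(1,\deg\varphi)$ with $N_b(z)\le1/64$ and $N_b(y)\le2$. For $I\subset\{0,\dots,J-1\}$ put
\[
h_I(t)=\prod_{j\in I}y(b^jt)\prod_{j\notin I}z(b^jt),
\]
where $0\le j<J$. Since $y+z=1$, we have $\sum_Ih_I=1$. Define
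\[
h=\sum_{|I|\ge J/2}h_I,\qquad Y(t)=\frac1J\sum_{j=0}^{J-1}\varphi(b^jt).
\]
Each term of $1-h$ has more than $J/2$ factors $z$. So (\ref{res}) gives $\|1-h\|_q\le2^J(2/64)^{J/2}\le2^{-J}$. By the product rule, $\|h\|_{C^2}$ grows at most exponentially in $J$. This proves (1).

On $\supp h$, at least half of the terms $\varphi(b^jt)$ are at least $3$, and the others are at least $-1$. This proves (2).

Clearly $\|Y\|_1\le\|\varphi\|_1$. For the moments we follow Azuma \cite{Azuma}. Since $\varphi$ has mean zero and degree less than $b$, every non-empty product of distinct $\varphi(b^jt)$ has mean zero. With $d=\|\varphi\|_{C^0}$, convexity gives $e^{s\varphi}\le\cosh sd+(\varphi/d)\sinh sd$. Hence $\int e^{sY}\le e^{d^2s^2/2J}$ for real $s$. Take $s=\sqrt{mJ}$ in the inequality $Y^{2m}\le(2m)!\,s^{-2m}\cosh sY$ and integrate. This proves (3).
\end{proof}

In the next statement it is essential that $\delta$ does not depend on $\gamma$.

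\begin{prop}\label{task}
Let $1<p\le2$, $\eta>0$ and $S\in A^q_+$, and let $g\in A^1_+$ be non-negative. There is $\delta\in(0,1]$, with $g\in A^1_\delta$, such that for every $\gamma>0$ one can find $g'\in A^1_\delta$, $Q\in A$ and $S'\in[S]\cap A^q_+$ satisfying
\begin{enumerate}
\item $g'\ge g$, with equality on $\supp S'$, and $\|g'-g\|_{1,\delta}\le\gamma$;
\item $\|S'-S\|_q\le\eta$;
\item $\|1-Qg'\|_p\le\gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $S\in A^q_\beta$ with $\beta>0$. Let $a$ be the exponent for $g$ in Lemma \ref{growth}. Fix $\kappa>0$ with
\begin{equation}\label{kappa}
(9C_0)^{2a}(2\kappa)^{1/p'}<1 .
\end{equation}
Take $h$ and $Y$ from Lemma \ref{hY}, and put $m=\lceil\kappa J\rceil$. We shall let $J\to\infty$. All the constants below are independent of $J$.

Fix an integer $M_0$ with $M_0^\beta\ge2C_0$. Put $M=M_0^J$ and $S_J=S\,h(M\cdot)$. By (\ref{indep}), applied with $F=h-1$, we have $\|S_J-S\|_q\lesssim2^{-J}$. Also $\|S_J-S\|_{q,\beta}\lesssim(M_0C_0)^J$. By (\ref{YH}), there is $\beta'>0$ such that $S_J\to S$ in $A^q_{\beta'}$.

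Fix a smooth $\chi:\R\to[0,1]$ which vanishes on $(-\infty,\frac12]$ and equals $1$ on $[1,\infty)$. Define
\[
P=(4Y(M\cdot))^m,\qquad u=\chi(Y(M\cdot))/P,
\]
with $u=0$ where the numerator vanishes. Then $\|u\|_{C^0}\le2^{-m}\le2^{-\kappa J}$ and $\|u\|_{C^2}\lesssim m^2(M_0b)^{2J}$. So there is a fixed $\nu$ for which (\ref{ucond}) holds for all large $J$.

Apply Lemma \ref{taylor} to $S_J$, with weight $\beta'$. We obtain a real $\Lambda\in A^1_+$, \emph{independent of $J$}, and for each large $J$ a distribution $S'\in[S_J]\cap A^q_+$ which satisfies (2) and is supported in $\{\Lambda=u\}$. On $\supp S_J$ we have $u=1/P$. Therefore the real function
\[
X=P\Lambda
\]
equals $1$ on $\supp S'$.

Now choose $\delta>0$ so small that $g,\Lambda\in A^1_\delta$ and $(M_0b)^\delta<2^\kappa$. The degree of $P$ is at most $m(M_0b)^J$, and $\|P\|_1\le(4C_0)^m$. Hence $\|P\|_{1,\delta}\lesssim(8C_0)^m$. For large $J$ we have $m/J\le2\kappa$, so
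\[
\|P\|_p\le\|P\|_1^{1-2/p'}\|P\|_2^{2/p'}\le(4C_0)^m(2\kappa)^{m/p'} .
\]
Consequently
\[
\|X\|_{1,\delta}\lesssim(8C_0)^m,\qquad\|X\|_p\lesssim(4C_0)^m(2\kappa)^{m/p'} .
\]
Put
\[
\epsilon=(9C_0)^{-2m},\qquad g'=g+\epsilon(1-X)^2,\qquad Q=(g+\epsilon)^{-1}.
\]
Then $g'\ge g$, with equality on $\supp S'$, and $\|g'-g\|_{1,\delta}\lesssim(8/9)^{2m}\to0$. Finally $Qg'-1=\epsilon Q(X-2)X$, so
\[
\|Qg'-1\|_p\le\epsilon\|Q\|_1\|X-2\|_1\|X\|_p\lesssim\epsilon^{-a}(2\kappa)^{m/p'} .
\]
This tends to zero by (\ref{kappa}). Any sufficiently large $J$ gives (1)--(3).
\end{proof}

\section{Non-cyclic majorants of cyclic functions}

If $V\in A^1_+$ vanishes on $\supp S$, then some power of $V$ annihilates $S$, but $V$ itself need not. In this section we find a function uniformly close to $V$ which annihilates a distribution close to $S$. We then prove the periodic form of Theorem B.

\subsection{Cancelling a Jordan chain}

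We begin with chains of length two.

\begin{lem}\label{two}
There is an integer $C_1\ge1$, depending only on $q$, with the following property. Given $0<t\le\frac12$ and a finite set $\mathcal U\subset A^q_+$, there is a real $\Theta\in A$ such that $z=\sin2\pi\Theta$ satisfies $\|z\|_1\le t^{-C_1}$ and, for each $U\in\mathcal U$, the series
\[
H^0U=\sum_{l\in\Z}e(l\Theta)U,\qquad H^1U=-i\sum_{l\in\Z}l\,e(l\Theta)U
\]
converge absolutely in $A^q$ to elements of $A^q_+$. Moreover,
\[
\|H^0U-U\|_q\le t\|U\|_q,\quad\|H^1U\|_q\le t\|U\|_q,\quad zH^0U=0,\quad zH^1U=H^0U .
\]
\end{lem}

\begin{proof}
Fix an integer $k\ge3/c$. Let $\mathcal U\subset A^q_\beta$ with $\beta>0$, and take $W$ and $\beta_1$ from Lemma \ref{W}, with exponent $k+3$. Put
\[
\Theta(x)=R\sum_{j=1}^k\cos2\pi M^jx_1+\sigma W(x_1),
\]
where $R\ge1$, $\sigma>0$ and the integer $M$ will be chosen in this order.

If $U'\in A^q$ and $F\in A(\T)$, then
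\[
\lim_{M\to\infty}\Big\|U'\prod_{j=1}^kF(M^j\cdot)\Big\|_q=\|U'\|_q\|F\|_q^k .
\]
This is clear for trigonometric polynomials, and follows in general by approximation and (\ref{YH}). By (\ref{bessel}), for $l\neq0$ we also have, uniformly in $M$,
\[
\|e(l\Theta)U\|_q\lesssim(R|l|)^k(1+\sigma|l|)^{-k-3}\|U\|_{q,\beta}.
\]
So dominated convergence and (\ref{bessel}) give
\[
\lim_{M\to\infty}\sum_{l\ne0}|l|\,\|e(l\Theta)U\|_q\le CR^{-3}\sum_{l\ne0}l^{-2}\|e(l\sigma W)U\|_q,
\]
where $C\geq1$ depends only on $q$. The norms on the right are bounded uniformly in $l$ and $\sigma$, by Lemma \ref{W}. Each tends to $\|U\|_q$ as $\sigma\to0$.

Take $R=8C/t$, then $\sigma$ small, and then $M$ large. We obtain $\|e(\sigma W)\|_1\le2$ and
\[
\sum_{l\ne0}|l|\,\|e(l\Theta)U\|_q\le t\|U\|_q\qquad(U\in\mathcal U).
\]
This gives the two norm estimates. Also $\|z\|_1\le\|e(\Theta)\|_1\lesssim R^k$, with a constant depending only on $q$, so $\|z\|_1\le t^{-C_1}$.

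For these fixed parameters, the factor of $e(l\Theta)$ coming from the cosines has $C^2$ norm $O(l^2)$. Hence both series also converge in $A^q_{\beta_1}$. The two identities follow from $z=(e(\Theta)-e(-\Theta))/2i$ by shifting the index $l$.
\end{proof}

\begin{prop}\label{jordan}
Let $J\ge2$ be an integer and $\tau=1/J$. Let $V\in A^1_+$ be real with $\|V\|_1\le1$, and let $S\in A^q_+$ satisfy $V^{J+1}S=0$. Then there are a real $v\in A$ and $S'\in[S]\cap A^q_+$ such that
\[
vS'=0,\qquad\|v-V\|_{C^0}\le\tau,\qquad\|v\|_1\le\tau^{-3C_1},\qquad\|S'-S\|_q\le4\tau\|S\|_q .
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{two} $J$ times with $t=\tau^3$, obtaining $z_i,H_i^0,H_i^1$ for $1\le i\le J$. At the $i$th application, let $\mathcal U$ consist of all the distributions
\[
H_{i-1}^{\epsilon_{i-1}}\cdots H_1^{\epsilon_1}(V^jS),\qquad0\le j\le J,\quad\epsilon_1,\dots,\epsilon_{i-1}\in\{0,1\}.
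\]
For $I\subset\{1,\dots,J\}$, write $H_I=H_J^{\epsilon_J}\cdots H_1^{\epsilon_1}$, where $\epsilon_i=1$ exactly when $i\in I$.

Multiplication by an element of $A$ can be carried out term by term in each series. Hence, for $U=V^jS$,
\[
VH_IU=H_I(VU),\qquad
z_iH_IU=\begin{cases}H_{I\setminus\{i\}}U,&i\in I,\\0,&i\notin I.\end{cases}
\]
Define
\[
v=V-\tau^2\sum_{i=1}^Jz_i,\qquad
G_j=\tau^{-2j}\frac{(J-j)!}{J!}\sum_{|I|=j}H_I(V^jS),\qquad S'=\sum_{j=0}^JG_j .
\]
A set with $j-1$ elements is contained in exactly $J-j+1$ sets with $j$ elements. Therefore
\[
\Big(\tau^2\sum_iz_i\Big)G_j=VG_{j-1}\qquad(1\le j\le J).
\]
Also $(\sum_iz_i)G_0=0$, and $VG_J=0$ because $V^{J+1}S=0$. Summing over $j$ gives $vS'=0$.

The two bounds for $v$ follow from $|z_i|\le1$ and $\|z_i\|_1\le\tau^{-3C_1}$. Finally,
\[
\|G_0-S\|_q\le\big((1+\tau^3)^J-1\big)\|S\|_q,\qquad
\|G_j\|_q\le(1+\tau^3)^J\frac{\tau^j}{j!}\|S\|_q .
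\]
Hence $\|S'-S\|_q\le(e^{2\tau}-1)\|S\|_q\le4\tau\|S\|_q$.
\end{proof}

\subsection{The periodic theorem}

\begin{thm}\label{periodic}
Let $2<q<\infty$ and let $S_0\in A^q_+$ be non-zero. Let $\omega:\Z^n\to[0,\infty)$ satisfy $\omega(m)\lesssim_\delta(1+|m|)^\delta$ for every $\delta>0$. Then there are $F,G\in A$ such that
\begin{enumerate}
\item $0\le F\le G$, $Z(F)\subset\supp S_0$ and $\sum_m|\wh F(m)|\omega(m)<\infty$;
\item if $T\in A^s$ for some $s<\infty$ and $FT=0$, then $T=0$;
\item $GS=0$ for some non-zero $S\in A^q$ with $\supp S\subset Z(F)$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume that $\|S_0\|_q=1$. Put $r=6C_1+3$ and $\|g\|_\omega=\sum|\wh g(m)|\omega(m)$. Call a number \emph{dyadic} if it is a negative integer power of $2$. Choose a smooth $g_0\ge0$ with $Z(g_0)=\supp S_0$ and $\|g_0\|_1\le\frac12$. Let $\delta_0=1$, and fix a dyadic $\tau_0\le1/(64n)$.

We construct non-negative functions $g_k\in A^1_{\delta_k}$, dyadic numbers $\tau_k\le\delta_k/n$, and distributions $S_k\in[S_{k-1}]\cap A^q_+$, such that $g_k$ vanishes on $\supp S_k$. Suppose that this has been done up to $k-1$. The $k$th stage has two parts.

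\emph{First part.} Apply Proposition \ref{task} to $g_{k-1}$ and $S_{k-1}$, with $p=1+1/k$ and $\eta=2^{-k-2}$. Call the resulting exponent $\delta_k$. Choose a dyadic $\tau_k$ with
\[
\tau_k\le\min(\tau_{k-1}/2,\ \delta_k/n),\qquad\tau_k\|Q_i\|_1\le2^{-k}\quad(1\le i<k),
\]
where the $Q_i$ come from the earlier stages. The space $A^1_{\delta_k}$ is a Banach algebra whose norm dominates a multiple of $\|\cdot\|_\omega$. So a small enough $\gamma$ gives $g_k\ge g_{k-1}$, $Q_k$ and $S_k'$ with
\begin{equation}\label{stage}
\|g_k-g_{k-1}\|_1\le\tau_k,\quad\|g_k^r-g_{k-1}^r\|_\omega\le2^{-k},\quad\|1-Q_kg_k\|_{1+1/k}\le1/k .
\end{equation}
Both $g_k$ and $g_{k-1}$ vanish on $\supp S_k'$, and $\|g_k\|_1\le1$.

\emph{Second part.} Starting from $S'_k$, apply Proposition \ref{jordan} with $V=g_{k-1}$, once for each of the finitely many dyadic $\tau\in(\tau_k,\tau_{k-1}]$. Each application is made to the output of the previous one. The hypothesis holds by Lemma \ref{BP}, because $g_{k-1}$ is $\delta_{k-1}$-H\"older, vanishes on the support, and $1/\tau\ge n/\delta_{k-1}$. We obtain functions $v_\tau$ and a final distribution $S_k\in[S_k']\cap A^q_+$, with $v_\tau S_k=0$ for all these $\tau$. This completes the stage.

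The first parts change the distribution by at most $\frac14$ in all. As long as its norm is at most $2$, the second parts change it by at most $8\sum_{\tau\le\tau_0}\tau\le\frac14$ in all. So the norm stays at most $\frac32$, and $S_k$ converges in $A^q$ to some $S$ with $\|S-S_0\|_q\le\frac12$. In particular $S\ne0$. Since $S\in[S_k]$ for every $k$, we have $v_\tau S=0$ for every dyadic $\tau\le\tau_0$.

Let $g=\lim g_k\in A$ and $F=g^r$. Then $g_0\le g\le1$, so $Z(F)\subset\supp S_0$. By (\ref{stage}), $\|F\|_\omega<\infty$. Every $g_k$ vanishes on $\supp S$, so $\supp S\subset Z(F)$.

To prove (2), note that
\[
\|1-Q_kg\|_{1+1/k}\le\frac1k+\|Q_k\|_1\sum_{i>k}\tau_i\le\frac1k+2^{-k}.
\]
Suppose that $T\in A^s$ and $gT=0$. Then $T=(1-Q_kg)T$. By H\"older's inequality, for large $k$ every Fourier coefficient of $T$ is at most $(1/k+2^{-k})\|T\|_s$ in modulus. Hence $T=0$. Applying this $r$ times proves (2).

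It remains to construct $G$. For dyadic $\tau\in(\tau_k,\tau_{k-1}]$ we have $\|g-g_{k-1}\|_{C^0}\le2\tau_k\le\tau$. Hence
\begin{equation}\label{vtau}
\|v_\tau-g\|_{C^0}\le2\tau\qquad\text{for every dyadic }\tau\le\tau_0 .
\end{equation}
Define
\[
G=4\,(8/\tau_0)^{r-2}\sum_{\tau\le\tau_0}\tau^{r-2}v_\tau^2 .
\]
The series converges in $A$, since $\tau^{r-2}\|v_\tau\|_1^2\le\tau$. Each term annihilates $S$, so $GS=0$.

At a point where $g>0$, choose the dyadic $\tau$ with $\tau_0g/8<\tau\le\tau_0g/4$. By (\ref{vtau}), $v_\tau\ge g/2$ at that point. This one term of the series already gives $G\ge g^r=F$.
\end{proof}

\begin{rem}
The coefficient sequence of $F$ is cyclic in $\ell^p(\Z^n)$ for every $1<p<\infty$, while that of $G$ is not cyclic in $\ell^{q'}(\Z^n)$. So the same phenomena occur for sequences.
\end{rem}

\section{Applications to Wiener Tauberian type theorems}

We now pass to $\R^n$ and prove the three theorems stated in the introduction.

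\subsection{$L^p$ Wiener Tauberian theorems on $\R^n$}

\begin{proof}[Proof of Theorem B]
We glue together a sequence of periodic examples. Choose $q_i>2n/\alpha$ with $q_i\to2n/\alpha$. Choose probability measures $\mu_i$ on $K$ with $\wh\mu_i(\xi)=O(|\xi|^{-\gamma_i})$, where $\gamma_i>n/q_i$. They have no atoms, so we can pick distinct points $x_i\in\supp\mu_i$. After passing to a subsequence, $x_i\to x_\infty\in K$ and $x_i\ne x_\infty$.

Take disjoint closed balls $B_i$ centred at $x_i$, not containing $x_\infty$, whose radii are less than $\frac14$ and tend to zero. Let $B_i'$ be the concentric closed ball of half the radius. Let $\chi_i\ge0$ be smooth, supported in $B_i$, and equal to $1$ on $B_i'$.

Multiply $\mu_i$ by a smooth non-negative function which is positive at $x_i$ and is supported in the interior of $B_i'$. This preserves the Fourier decay, so on $\T^n$ it gives a non-zero element of $A^{q_i}_+$. Apply Theorem \ref{periodic} to this element, with the weight
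\[
\omega_i(m)=\int_{\R^n}|\check\chi_i(x+m)|\,w(|x|)\,dx .
\]
The weight is admissible because $w$ is subpolynomial. We obtain periodic functions $F_i\le G_i$ and a distribution $S^i$. The set $E_i=Z(F_i)\cap B_i$ is a compact subset of $K$ lying in the interior of $B_i'$. By (P3), we may regard $S^i$ as a non-zero element of $\CF^{q_i}$ supported in $E_i$.

Let $\psi\ge0$ be a Schwartz function whose zero set is the closed set $\{x_\infty\}\cup\bigcup_iB_i'$. Define
\[
\wh f_1=\psi+\sum_ic_i\chi_iF_i,\qquad\wh f_2=\psi+\sum_ic_i\chi_iG_i .
\]
The inverse transform of $\chi_iF_i$ is $\sum_m\wh F_i(m)\check\chi_i(x+m)$, which lies in $L^1_w\cap L^\infty$. Similarly, that of $\chi_iG_i$ lies in $L^1\cap L^\infty$. So if the $c_i>0$ are small enough, then $f_1\in L^1_w\cap L^\infty$ and $f_2\in L^1\cap L^\infty$. Clearly $0\le\wh f_1\le\wh f_2$, and
\[
Z(\wh f_1)=E:=\{x_\infty\}\cup\bigcup_iE_i\subset K .
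\]

Let $1<p<\infty$, and suppose that $T\in\CF^{p'}$ and $\wh f_1T=0$. By (P2), $T$ is supported in $E$. On $B_i'$ we have $\wh f_1=c_iF_i$. So, by (P3) and Theorem \ref{periodic}(2), $T$ vanishes near each $E_i$. Thus $T$ is supported at $x_\infty$, and $\check T$ is a polynomial times a character. Since $\check T\in L^{p'}$, we get $T=0$. By (P1), $f_1$ is cyclic in $L^p$.

On $B_i'$ we have $\wh f_2=c_iG_i$, so $\wh f_2S^i=0$. If $1<p<\frac{2n}{2n-\alpha}$, then $p'>2n/\alpha$, and $S^i\in\CF^{p'}$ for large $i$. Hence $f_2$ is not cyclic in $L^p$.

Finally, choose non-negative functions $\phi_j\in C_c^\infty(\R^n\setminus E)$ with no common zero outside $E$. Put $\wh f_0=\sum a_j\phi_j$. Take the $a_j>0$ so small that the series converges in the Schwartz space and $a_j\phi_j\le2^{-j}\wh f_1$ for $j\ge1$. Then $0\le\wh f_0\le\wh f_1$ and $Z(\wh f_0)=E$. Each term annihilates every $S^i$, so $\wh f_0S^i=0$. Therefore $f_0$ is not cyclic in the same range of $p$.
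\end{proof}

\begin{proof}[Proof of Theorem A]
If $w$ is subpolynomial, apply Theorem B with $K$ a closed ball, so that $\alpha=n$. The functions $f_0$ and $f_1$ belong to $L^1_w\cap L^p$, their transforms have the same zeros, and only $f_1$ is cyclic.

The other direction is the argument of Pollard and Herz. Suppose that $w(R)\ge R^\epsilon$ along a sequence $R\to\infty$, where $0<\epsilon\le1$. Let $f\in L^1_w\cap L^p$. We show that $f$ is non-cyclic if and only if $Z(\wh f)$ supports a non-zero $T\in\CF^{p'}$. One implication follows from (P1) and (P2).

For the converse, let such a $T$ be given. If $|\xi-\xi'|\le\rho=R^{-2}$, then splitting the Fourier integral at $|x|=R$ gives
\[
|\wh f(\xi)-\wh f(\xi')|\lesssim R^{-1}+w(R)^{-1}\lesssim\rho^{\epsilon/2}
\]
along the sequence. By Lemma \ref{BP}, $(\wh f\,)^JT=0$ for some $J\geq1$. For the least such $J$, the distribution $(\wh f\,)^{J-1}T\in\CF^{p'}$ is non-zero and is annihilated by $\wh f$. So $f$ is not cyclic.
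\end{proof}

\begin{rem}
The H\"older condition on $\wh f$ is sharp in the same sense. Let $\Omega$ be a modulus of continuity with $\Omega(t)/t^\delta\to\infty$ as $t\to0$, for every $\delta>0$. Then
\[
w(R)=1+\sup_{0<t\le1}\frac{\min(1,Rt)}{\Omega(t)}
\]
is subpolynomial. The transform of every $f\in L^1_w$ has modulus of continuity $O(\Omega)$. So Wiener's conjecture fails among the functions whose transforms have this modulus.
\end{rem}

\subsection{The action of the motion group}

Averaging over rotations supplies the H\"older continuity which is missing in Theorem B.

\begin{proof}[Proof of Theorem C]
As in (P1), the span fails to be dense if and only if some non-zero $T\in\CF^{p'}$ is annihilated by all the functions $\wh f(k\,\cdot)$, $k\in SO(n)$. Such a $T$ is supported in $\Sigma_f\cup\{0\}$, and its support is not $\{0\}$. Multiplying by a smooth cutoff gives a non-zero element of $\CF^{p'}$ supported in $\Sigma_f$.

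Conversely, suppose that $\Sigma_f$ supports a non-zero distribution $T$ with transform in $L^{p'}$. After a cutoff, $T\in\CF^{p'}$. For $\varphi\in C^\infty(SO(n))$ put
\[
F_\varphi(\xi)=\int\varphi(k)\wh f(k\xi)\,dk=\int f(x)\Phi(x,\xi)\,dx,
\qquad\Phi(x,\xi)=\int\varphi(k)e(-x\cdot k\xi)\,dk .
\]
Each $F_\varphi$ is the transform of an integrable function and vanishes on $\Sigma_f$.

The function $\Phi$ is an oscillatory integral over a sphere with a smooth density. Since $n\ge2$, stationary phase \cite[Ch.~VIII]{Stein} gives $|\Phi|\lesssim|x|^{-1/2}$, uniformly for $\xi$ in a compact subset of $\R^n\setminus\{0\}$. Also $|\nabla_\xi\Phi|\lesssim|x|$. So, near $\supp T$,
\[
|\Phi(x,\xi)-\Phi(x,\xi')|\lesssim\min(|x|^{-1/2},\,|x||\xi-\xi'|)\le|\xi-\xi'|^{1/3}.
\]
Thus every $F_\varphi$ is $\frac13$-H\"older near $\supp T$. By Lemma \ref{BP}, any product of $3n+1$ of these functions annihilates $T$.

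Take a longest product $\Pi$, possibly empty, for which $T'=\Pi T\ne0$. Then $T'\in\CF^{p'}$ and $F_\varphi T'=0$ for all $\varphi$. Let $\varphi$ run through an approximate identity at $k$. We obtain $\wh f(k\,\cdot)T'=0$ for every $k$, so the span is not dense.
\end{proof}

\section*{Further Questions}

We mention two problems which our method leaves open.

(I) By (P1), $f$ is cyclic if and only if the function with transform $|\wh f|^2$ is cyclic. So cyclicity depends only on $|\wh f|$, although by Theorem B the dependence is not monotone. Can a cyclic function $f_1$ and a non-cyclic function $f_2$ satisfy $|\wh f_1|\le|\wh f_2|\le2|\wh f_1|$?

(II) By Lemma \ref{BP}, the transform of a non-cyclic majorant $f_2$ in Theorem B cannot be H\"older continuous. Our proof gives only $f_2\in L^1$. Can $f_2$, like $f_1$, be chosen in $L^1_w$ for an arbitrary subpolynomial weight $w$?

\begin{thebibliography}{99}
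\bibitem{AN} M. L. Agranovsky and E. K. Narayanan, \textit{$L^p$-integrability, supports of Fourier transforms and uniqueness for convolution equations}, J. Fourier Anal. Appl. 10 (2004), 315--324.
\bibitem{Azuma} K. Azuma, \textit{Weighted sums of certain dependent random variables}, T\^ohoku Math. J. 19 (1967), 357--367.
\bibitem{Beurling} A. Beurling, \textit{On a closure problem}, Ark. Mat. 1 (1951), 301--303.
\bibitem{Dobronravov} N. Dobronravov, \textit{Uncertainty principle for distributions with Fourier transform in $L_{p,q}(\R^d)$}, arXiv:2604.26096.
\bibitem{Herz} C. S. Herz, \textit{A note on the span of translations in $L^p$}, Proc. Amer. Math. Soc. 8 (1957), 724--727.
\bibitem{Kahane} J.-P. Kahane, \textit{S\'eries de Fourier absolument convergentes}, Springer, 1970.
\bibitem{KS} J.-P. Kahane and R. Salem, \textit{Ensembles parfaits et s\'eries trigonom\'etriques}, 2nd ed., Hermann, 1994.
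\bibitem{LO} N. Lev and A. Olevskii, \textit{Wiener's `closure of translates' problem and Piatetski-Shapiro's uniqueness phenomenon}, Ann. of Math. 174 (2011), 519--541.
\bibitem{Malliavin} P. Malliavin, \textit{Impossibilit\'e de la synth\`ese spectrale sur les groupes ab\'eliens non compacts}, Publ. Math. IH\'ES 2 (1959).
\bibitem{Pollard} H. Pollard, \textit{The closure of translations in $L^p$}, Proc. Amer. Math. Soc. 2 (1951), 100--104.
\bibitem{RS} R. Rawat and A. Sitaram, \textit{The injectivity of the Pompeiu transform and $L^p$-analogues of the Wiener Tauberian theorem}, Israel J. Math. 91 (1995), 307--316.
\bibitem{Raani} K. S. Senthil Raani, \textit{$L^p$-integrability, dimensions of supports of Fourier transforms and applications}, J. Fourier Anal. Appl. 20 (2014), 801--815.
\bibitem{Thesis} K. S. Senthil Raani, \textit{$L^p$-Asymptotics of Fourier transform of fractal measures}, Ph.D. thesis, Indian Institute of Science, 2015, arXiv:1506.07005.
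\bibitem{Stein} E. M. Stein, \textit{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.
\bibitem{Wiener} N. Wiener, \textit{Tauberian theorems}, Ann. of Math. 33 (1932), 1--100.
\end{thebibliography}
\end{document}
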